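\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Geo}{\mathbb{X}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}

\begin{document}

\title{Enumerating planar locally finite Cayley graphs\\
through their peripheral cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Renault's theorem that the Cayley graphs of a
given degree which can be drawn in the plane without accumulation of
vertices are effectively enumerable, each with a presentation. We show
that every Cayley graph of degree at least three, planar or not, is
presented by its peripheral cycles. In the planar case these cycles
give the labeling scheme at once, from the order of the edges at a
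single vertex. Finite and infinite graphs of every connectivity are
treated together.

\medskip \noindent \textbf{Keywords:} Cayley graph, planar graph,
peripheral cycle, labeling scheme, tiling
\end{abstract}

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

A Cayley graph looks the same from each of its vertices, but a drawing
of it in the plane need not. Much of the work in classifying planar
Cayley graphs goes into reconciling the drawing with the group.

The finite groups with a planar Cayley graph were determined by Maschke
\cite{Maschke}. Building on Chaboud's treatment of the $3$-connected
case \cite{Chaboud}, Renault \cite{Renault} described all Cayley graphs
that are \emph{planar locally finite}, that is, have a drawing whose
vertices do not accumulate. He encodes each of them by a \emph{labeling
scheme} and a \emph{type vector}. To obtain these, he modifies the
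drawing so that edges do not accumulate, studies the borders of faces
and their intersections, deduces that automorphisms preserve finite
faces, and redraws the graphs of low connectivity block by block.

The simplest proof we know of is due to Georgakopoulos \cite{Geo}. He
shows that finite faces are preserved by analysing the bridges of a
cycle in the plane. He then makes the drawing consistent with the group
by reflections at cut-vertices and a compactness argument. His converse
rests on Thomassen's extension of MacLane's planarity criterion to
infinite graphs \cite{Thomassen}. Georgakopoulos and Hamann
\cite{GH1,GH2} later enumerated all planar Cayley graphs, by much
longer arguments.

In this paper we give a new proof of Renault's main result
(Theorem~\ref{thm:enum} below):

\begin{main}[Enumeration]
There is an algorithm which, given $d\geq 2$, lists finite
presentations whose Cayley graphs are exactly the planar locally finite
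Cayley graphs of degree $d$.
\end{main}

The proofs in \cite{Renault,Geo} start from the faces and must show
that the group preserves them. We start from a family of cycles that
the group preserves by definition, and show that it generates all
relations. This step does not involve the plane. The drawing is then
used once, at one vertex (Lemma~\ref{lem:rotation}). It is never
modified, its infinite faces are never examined, and no uniqueness
theorem for embeddings or planarity criterion is needed.

The tools have classical sources. Lemma~\ref{lem:sep} is known (for
infinite graphs see \cite[Section~3]{Geo}), and we prove it by the
method of atoms of Mader \cite{Mader} and Watkins \cite{Watkins}, in
Hamidoune's form for groups \cite{Hamidoune}. Lemma~\ref{lem:gen} adapts
Tutte's theorem that the induced non-separating cycles generate the
cycle space of a finite $3$-connected graph \cite{Tutte}, together with
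its usual proof by enlarging a bridge. Bruhn \cite{Bruhn} extends that
theorem in another way, using infinite circuits, and such cycles serve
in \cite{Covers} to recognize the faces of one-ended graphs. For the
converse we keep Renault's regular polygons, and replace his inductive
construction of the tiling by the covering argument familiar from
Poincar\'e's polygon theorem \cite{Maskit}. None of these results is
assumed: the facts we use without proof are listed in
Section~\ref{sec:def}.

\tableofcontents

\section{Definitions}\label{sec:def}

Let $G$ be a group generated by a finite set $A$ with $A=A^{-1}$ and
$1\notin A$. Its \emph{Cayley graph} $\Gamma$ has vertex set $G$ and one
edge $\{g,ga\}$ for $g\in G$, $a\in A$, which reads $a$ from $g$ and
$a^{-1}$ from $ga$. It is a connected simple graph of \emph{degree}
$d=|A|$, on which $G$ acts by left translation. A \emph{presentation of
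$\Gamma$} is a presentation of $G$ on the generators $A$. The graph is
\emph{planar locally finite} if it has an embedding in the plane in
which the vertices have no accumulation point. Until
Section~\ref{sec:enum} we assume $d\geq3$.

For $X\subseteq G$, let $N(X)$ be the set of vertices outside $X$ with a
neighbor in $X$. The components of $X$ are those of the subgraph it
induces. A \emph{cycle} has length at least $3$ and no repeated vertex;
a \emph{closed walk} is subject to neither condition.

We use three standard facts.

\begin{enumerate}
\item[(F1)] A simple closed curve divides the plane into two sides, one
of them bounded, and is the boundary of each. In a finite plane graph,
the edges at a vertex are cyclically ordered, and each angle between
consecutive edges lies in one face.

\item[(F2)] For $t>0$, let $\Geo_t$ be the unit sphere if $t<1$, the
Euclidean plane if $t=1$, and the hyperbolic plane if $t>1$. Put
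$\lambda=2\arccos t$, $\lambda=1$ and
$\lambda=2\operatorname{arcosh}t$ respectively. If $3\leq n\leq\infty$
and $\cos(\pi/n)\leq t$, then $\Geo_t$ contains a convex regular $n$-gon
with side $\lambda$ and angle
\[
\theta_n(t)=2\arcsin\frac{\cos(\pi/n)}{t}.
\]
This is the trigonometry of the right triangle formed by the center, a
vertex and the midpoint of a side. If $\cos(\pi/n)=t$, the polygon is a
hemisphere or a half-plane with subdivided boundary. If $n=\infty$ and
$t>1$, it is inscribed in a horocycle.

\item[(F3)] A local isometry between connected Riemannian surfaces is a
covering map if its domain is complete \cite[Ch.~IV, Theorem~4.6]{KN}.
\end{enumerate}

\section{Properties of Cayley graphs}

In this section $\Gamma$ need not be planar.

\begin{lem}[Separation]\label{lem:sep}
If $X\subseteq G$ is finite and non-empty and $X\cup N(X)\neq G$, then
$|N(X)|\geq3$.
\end{lem}

\begin{proof}
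Call such sets $X$ \emph{admissible}. Put $B=A\cup\{1\}$, so that
$X\cup N(X)=XB$. Choose an admissible $H$ with $k=|N(H)|$ minimum and,
subject to this, $|H|$ minimum. Translate it so that $1\in H$. The set
$G\setminus HB$ is either infinite, or admissible with all its neighbors
in $N(H)$. Hence $|G|\geq 2|H|+k$.

Let $h\in H$, $I=H\cap hH$ and $U=H\cup hH$. Since
$IB\subseteq HB\cap hHB$ and $UB=HB\cup hHB$, we have
\[
|N(I)|+|N(U)|\leq 2k .
\]
The set $I$ contains $h$, so it is admissible. Thus $|N(U)|\leq k$ and
$|UB|<2|H|+k$, so $U$ is admissible too. This forces $|N(I)|=k$, whence
$I=H$ and $hH=H$. Therefore $H$ is a subgroup.

Now $N(H)=HB\setminus H$ is a non-empty union of cosets $Hs$, so
$|H|\leq k$. If $k\leq2$, then $4\leq|B|\leq|HB|=|H|+k\leq4$, and
$B=HB=H\cup Hs$ for some $s$. As $B=B^{-1}$, we have $Hs=s^{-1}H$, so
$B$ is closed under products. Then $HB=G$, a contradiction.
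\end{proof}

Call a non-empty set $O\subseteq G$ with finite complement \emph{outer}
if it is connected or has only infinite components. An outer set remains
outer when one of its neighbors is added to it. A cycle is
\emph{peripheral} if it has no chord and the vertices not on it form an
outer set. Clearly, translates of peripheral cycles are peripheral.

\begin{exm}
In a finite graph these are Tutte's induced non-separating cycles. In
the two-way infinite ladder every cycle separates, yet the squares are
peripheral in our sense.
\end{exm}

\begin{lem}[Generation]\label{lem:gen}
The relations that pair each generator with its inverse, together with
the words read along peripheral cycles, form a presentation of $\Gamma$.
\end{lem}

\begin{proof}
Call a closed walk \emph{bad} if its word is not a consequence of these
relations, and suppose that there is one. A path joining two vertices of
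a bad walk cuts it into two closed walks, of which at least one is bad.
Hence a shortest bad walk avoiding a given set of vertices is a
chordless cycle. Every chordless cycle avoids an outer set: a single
vertex if $G$ is finite (as $d\geq3$), and otherwise the union of the
infinite components of its complement.

Since outer sets have finite complements, we may choose a maximal outer
set $O$ that is avoided by a bad walk. Let $C$ be a bad chordless cycle
avoiding $O$, and put $W=N(O)$, which is non-empty. By maximality,
\begin{equation}\label{eq:max}
\text{every bad walk avoiding $O$ visits every vertex of $W$.}
\end{equation}
In particular $W\subseteq C$.

\emph{Every vertex of $C$ is in $W$.} Otherwise, let $I$ be a maximal
arc of $C$ disjoint from $W$, and let $u,v\in W$ be the vertices just
before and after it, possibly equal. Let $X$ be the component of
$G\setminus\{u,v\}$ containing $I$. If $X\cap C=I$, then $X$ misses $W$
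and hence $O$. So $X$ is finite and $X\cup N(X)\neq G$, contrary to
Lemma~\ref{lem:sep}. Thus there is a shortest path $Q$ in $X$ from $I$
to $C\setminus I$. It avoids $O$, because only its last vertex can lie
in $W$. Its ends separate $u$ from $v$ on $C$. So $Q$ cuts $C$ into two
cycles, one missing $u$ and the other missing $v$, contrary to
\eqref{eq:max}.

\emph{Every vertex off $C$ is in $O$.} Otherwise, let $K$ be a component
of $G\setminus(O\cup C)$. It is finite, and $N(K)\subseteq C$ because
$K$ misses $W$. By Lemma~\ref{lem:sep}, it has three neighbors $u,v,w$
on $C$, and we know that they lie in $W$. Join one vertex of $K$ to each
of them by a path through $K$. These paths cut $C$ into three closed
walks, each missing one of $u,v,w$. One of the three is bad, contrary to
\eqref{eq:max}.

Hence $G\setminus C=O$. So $C$ is peripheral, and cannot be bad.
\end{proof}

\section{Rotation at one vertex}

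Suppose that $\Gamma$ is planar locally finite. Fix an embedding without
accumulation of vertices, and order $A$ cyclically as the edges
$\{1,a\}$ are ordered around the vertex $1$.

\begin{lem}[Rotation]\label{lem:rotation}
If a peripheral cycle contains the path $b,1,a$, then $a$ and $b$ are
consecutive in $A$, and no other peripheral cycle contains this path.
\end{lem}

\begin{proof}
Let $C$ be such a cycle. The set $G\setminus C$ lies on one side of $C$:
either it is connected, or its components are infinite and cannot lie on
the bounded side. As $C$ has no chord, the other side is disjoint from
the drawing. That side is therefore a face, with boundary $C$, of every
finite subgraph containing $C$. Take a finite subgraph that also
contains the edges at $1$ and any second candidate for $C$. By (F1), the
letters $a,b$ are consecutive, and $C$ is the boundary of the one face
containing the angle between them.
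\end{proof}

\section{Labeling schemes}

\subsection{Definitions and first properties}

Let $A=\{a_1,\dots,a_d\}$ be a cyclically ordered alphabet. A
\emph{flag} is an ordered pair $(a_i,a_{i\pm1})$ of consecutive letters,
so each letter begins exactly two flags. Put $\rho(a,b)=(b,a)$.

A \emph{labeling scheme} consists of an involution $a\mapsto\bar a$ of
$A$ and an involution $\iota$ of the flags which sends the flags
beginning with $a$ to those beginning with $\bar a$. Both may have fixed
points. One should think of a flag as one side of an edge, and of
$\iota$ as looking at that side from the other end of the edge. The
permutation $\varphi=\rho\circ\iota$ then makes one step around a face.

A \emph{type vector} is a function $l$ from flags to
$\{3,4,\dots,\infty\}$ with $l\circ\rho=l$. Its \emph{entries} are the
$d$ values $l_i=l(a_i,a_{i+1})$. It is \emph{valid} for the scheme if
\[
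l\circ\iota=l,\qquad\text{and}\qquad
\varphi^{l(f)}f=f\ \text{ whenever } l(f)<\infty .
\]
For $l(f)<\infty$, let $w_f$ be the word formed by the first letters of
$f,\varphi f,\dots,\varphi^{l(f)-1}f$. The \emph{canonical presentation}
of a scheme and a valid type vector is
\[
\big\langle\, A \ \big|\ a\bar a\ \ (a\in A),\quad
w_f\ \ (l(f)<\infty)\,\big\rangle .
\]

These are Renault's notions, written with flags in the manner of
Delaney--Dress symbols \cite{Dress}. His involution $\sigma$ and signs
$\tau$ are given by $\bar a_i=a_{\sigma(i)}$ and
$\iota(a_i,a_{i\pm1})=(a_{\sigma(i)},a_{\sigma(i)\mp\tau(i)})$. The
letter $a_i$ is \emph{direct} if $\tau(i)=1$, and \emph{indirect} if
$\tau(i)=-1$.

\begin{exm}
Take three direct letters $a,\bar a,b$, with $\bar b=b$. Then $\varphi$
fixes $(a,\bar a)$ and exchanges $(a,b)$ with $(b,\bar a)$. The valid
type vectors are $[n,2m,2m]$, and the group is
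$\langle a,b\mid b^2,a^n,(ab)^m\rangle$. The graph is the truncated
icosahedron for $(n,m)=(5,3)$ and the ladder for $(n,m)=(\infty,2)$.
\end{exm}

\begin{prop}[Canonical presentation]\label{prop:canon}
Every planar locally finite Cayley graph of degree $d\geq3$ has a
canonical presentation.
\end{prop}

\begin{proof}
Order $A$ as in Lemma~\ref{lem:rotation} and put $\bar a=a^{-1}$. Call a
flag $f=(a,b)$ \emph{closed} if some peripheral cycle contains the path
$b,1,a$. Let $C_f$ be this cycle, oriented along that path, and let
$l(f)$ be its length. Put $l(f)=\infty$ for the other flags. By
Lemma~\ref{lem:rotation}, $f\mapsto C_f$ is a bijection from the closed
flags to the oriented peripheral cycles through $1$. Clearly
$l\circ\rho=l$.

If $f=(a,b)$ is closed, let $\iota f$ be the flag of the cycle
$a^{-1}C_f$ with its orientation reversed. This flag begins with
$\bar a$. Moreover $\iota\iota f=f$ and $l(\iota f)=l(f)$. So $a$ and
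$\bar a$ begin equally many closed flags, and hence equally many of the
others. Extend $\iota$ by pairing the latter arbitrarily, fixing them if
$a=\bar a$. This gives a labeling scheme with $l\circ\iota=l$.

For a closed flag $f=(a,b)$ we have $C_{\varphi f}=a^{-1}C_f$ as
oriented cycles. By induction $C_{\varphi^jf}=g_j^{-1}C_f$, where $g_j$
is the $j$-th vertex after $1$ on $C_f$. Hence $\varphi^{l(f)}f=f$, and
$w_f$ is the word read along $C_f$. So $l$ is valid. By translation, the
$w_f$ are all the words read along peripheral cycles, and
Lemma~\ref{lem:gen} completes the proof.
\end{proof}

\subsection{Characterization}

We now prove the converse. Fix a labeling scheme and a valid type
vector.

\begin{lem}[Angle sum]\label{lem:angles}
Let $t_0=\max_i\cos(\pi/l_i)$. There is a unique $t\geq t_0$ with
$\sum_{i=1}^d\theta_{l_i}(t)=2\pi$.
\end{lem}

\begin{proof}
The sum is continuous and decreases strictly to $0$, so it suffices to
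show that it is at least $2\pi$ at $t_0$. There, each largest entry
contributes $\pi$, and each entry $n$ contributes at least
$\theta_n(1)=\pi-2\pi/n\geq\pi/3$. This is enough if $d\geq4$, or if
$d=3$ and no entry is $3$.

In the remaining case the entries are $3,p,q$, and it suffices to show
that $p=q$. For a flag $f$, let $m(f)$ be the value of $l$ on the other
flag with the same first letter. The three entries are
$l(f),m(f),m(\rho f)$. Applying this to $\iota f$ and using
$m\circ\iota=m$, we see that they are also $l(f),m(f),m(\varphi f)$. So
if $l(f)=3$, the sequence $m(\varphi^jf)$ alternates between $p$ and
$q$. Since $\varphi^3f=f$, we get $p=q$.
\end{proof}

\begin{thm}[Existence]\label{thm:exist}
In the group $G$ of a canonical presentation, the $d$ letters are
distinct and different from $1$. The Cayley graph $\Gamma$ is planar
locally finite. It is the graph of a tiling of the sphere, the Euclidean
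plane or the hyperbolic plane by regular polygons, on which $G$ acts by
isometries.
\end{thm}

\begin{proof}
Take $t$ from Lemma~\ref{lem:angles} and put $\Geo=\Geo_t$. By (F2),
regular polygons with $l_1,\dots,l_d$ sides of length $\lambda$ fit
exactly around a point $o$, in this order. This gives distinct points
$p_a$ $(a\in A)$ at distance $\lambda$ from $o$ and, for each flag
$f=(a,b)$, a regular $l(f)$-gon $P_f=P_{\rho f}$ with consecutive
vertices $p_b,o,p_a$. Let $e_f$ be its directed side from $o$ to $p_a$.

\emph{The action.} Two isometries of $\Geo$ send $(p_{\bar a},o)$ to
$(o,p_a)$, and they differ by the reflection in the line $op_a$. Since
$l\circ\iota=l$, exactly one of them, $s_a$, satisfies
\begin{equation}\label{eq:glue}
s_aP_{\iota f}=P_f\quad\text{for both flags $f$ beginning with $a$.}
\end{equation}
By uniqueness, $s_{\bar a}=s_a^{-1}$. If $f$ begins with $a$, then $s_a$
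maps $P_{\varphi f}$ onto $P_f$, and $e_{\varphi f}$ onto the side that
follows $e_f$. Writing $x_j$ for the first letter of $\varphi^jf$, we
find by induction that
\begin{equation}\label{eq:turn}
s_{x_0}\cdots s_{x_{j-1}}\text{ maps $P_{\varphi^jf}$ onto $P_f$, and
$e_{\varphi^jf}$ onto the $j$-th side after $e_f$.}
\end{equation}
For $j=l(f)<\infty$ this isometry preserves $P_f$ and the directed side
$e_f$, so it is the identity. Thus $a\mapsto s_a$ extends to an action
$g\mapsto s_g$ of $G$ on $\Geo$. The points $o$ and $s_ao=p_a$ are all
distinct, which proves the first assertion. Define $D:\Gamma\to\Geo$ by
sending $g$ to $s_go$ and the edge $\{g,ga\}$ to the segment
$s_g[o,p_a]$.

\emph{The surface.} Consider the pairs $(g,f)$, where $g\in G$ and
$f=(a,b)$ is a flag, and the two involutions
\[
(g,f)\mapsto(g,\rho f),\qquad (g,f)\mapsto(ga,\iota f).
\]
By \eqref{eq:glue}, the polygon $s_gP_f$ is constant on each orbit of
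the group they generate. Applying them alternately traces a walk in
$\Gamma$. By \eqref{eq:turn}, $D$ carries this walk around the boundary
of $s_gP_f$, one side at each step. If $l(f)$ is finite, we return to
$(g,f)$ after $l(f)$ steps, since $w_f=1$ and $\varphi^{l(f)}f=f$. So
the walk is a cycle or a two-way infinite path, which $D$ maps
bijectively onto that boundary. For each orbit, glue one copy of its
polygon to $\Gamma$ along this walk. We obtain a connected space $S$
with an action of $G$, and $D$ extends equivariantly to $S$.

At a vertex $g$ of $S$ there is one corner for each pair
$\{f,\rho f\}$, and the images of these $d$ corners fit exactly around
$s_go$. Along an edge $\{g,ga\}$ there is one polygon for each of the
two flags beginning with $a$, and their images lie on opposite sides of
$s_g[o,p_a]$. Hence $D$ is a local homeomorphism. Give $S$ the
Riemannian metric pulled back by $D$, which is invariant under $G$.

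\emph{The covering.} As $\Gamma$ has finitely many orbits of edges,
there is $\delta>0$ such that all closed balls of $S$ with radius
$2\delta$ and center on $\Gamma$ are compact. Any closed ball of radius
$\delta$ either lies in one of these or is a disc inside a single
polygon, so it is compact too. Thus $S$ is complete, and $D$ is a
covering by (F3). Since $\Geo$ is simply connected, $D$ is a
homeomorphism.

The polygons therefore tile $\Geo$, and $\Gamma$ is embedded without
accumulation of vertices. Finally, $\Geo$ is homeomorphic to the plane,
unless it is the sphere; in that case $\Gamma$ is finite, and we remove
an interior point of a polygon.
\end{proof}

\subsection{Enumeration}\label{sec:enum}

\begin{thm}[Enumeration]\label{thm:enum}
There is an algorithm which, given $d\geq 2$, lists finite
presentations whose Cayley graphs are exactly the planar locally finite
Cayley graphs of degree $d$. For $d\geq3$ these are the canonical
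presentations on $d$ letters.
\end{thm}

\begin{proof}
Let $d\geq3$. There are finitely many labeling schemes on $d$ letters,
and the validity of a type vector is a finite check. Run through all
pairs of a scheme and a vector in $\{3,4,\dots,\infty\}^d$, and print
the canonical presentation of each valid pair. By
Theorem~\ref{thm:exist}, every graph listed is planar locally finite of
degree exactly $d$. By Proposition~\ref{prop:canon}, none is missed.

A Cayley graph of degree $2$ is a cycle or a two-way infinite path, and
its generators are either mutually inverse or both involutions. The list
consists of $\langle a,b\mid ab,a^n\rangle$ for $3\leq n\leq\infty$ and
$\langle a,b\mid a^2,b^2,(ab)^m\rangle$ for $2\leq m\leq\infty$, where a
relator with infinite exponent is omitted.
\end{proof}

\begin{cor}[Word problem]
One algorithm solves the word problem in all canonical presentations.
Hence every ball of every listed graph can be computed, and the list can
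be made free of repetitions up to renaming the generators.
\end{cor}

\begin{proof}
Comparing $\sum_i(1-2/l_i)$ with $2$ determines the geometry. The number
$t$ of Lemma~\ref{lem:angles}, and with it the isometries $s_a$, can
then be computed to any precision. If a word $w$ is non-trivial, then
$s_wo\neq o$ because $D$ is injective, and a sufficiently precise
computation shows this. If $w$ is trivial, listing the consequences of
the relators shows this. Run both procedures in parallel. Finally, two
presentations on the same letters give the same labeled graph exactly
when the relators of each hold in the other, and there are finitely many
renamings to try.
\end{proof}

\addcontentsline{toc}{section}{Discussion}
\section*{Discussion}

Lemma~\ref{lem:gen} gives every Cayley graph of degree at least $3$ a
presentation, possibly infinite, that depends on no choice. The drawing
serves only to show that at most one peripheral cycle fills each angle
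at a vertex, and that no other passes through it. Infinite faces appear
merely as the angles left unfilled. If vertices may accumulate, a
peripheral cycle can have infinite components on both sides, and
Lemma~\ref{lem:rotation} fails. Our argument therefore does not replace
that of \cite{GH1,GH2} for general planar Cayley graphs.

\appendix
\addcontentsline{toc}{section}{The graphs of degree three}
\section*{The graphs of degree three}

Up to renaming there are eight labeling schemes on three letters, in
agreement with the count in \cite{Renault}. The orbits of $\varphi$ give
the table below. In the first four rows every letter is an involution,
and in the last four only $b$ is. We omit the relators $x\bar x$, and
keep one word $w_f$ in each class under cyclic shift and inversion. The
exponents take all positive values, including $\infty$, for which every
entry is at least $3$.

\[
\renewcommand{\arraystretch}{1.2}
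\begin{array}{|c|c|l|l|}\hline
\text{Letters} & \text{Indirect} & \text{Relators} &
\text{Entries}\\ \hline
a,b,c & \text{none} & (abc)^n & 3n,3n,3n\\
a,b,c & c & (acabcb)^n & 6n,6n,6n\\
a,b,c & b,c & (bc)^n,\ (abac)^m & 2n,4m,4m\\
a,b,c & a,b,c & (ab)^n,\ (bc)^m,\ (ca)^p & 2n,2m,2p\\ \hline
a,\bar a,b & \text{none} & a^n,\ (ab)^m & n,2m,2m\\
a,\bar a,b & b & a^n,\ (ab\bar ab)^m & n,4m,4m\\
a,\bar a,b & a,\bar a & (a^2b)^n & 3n,3n,3n\\
a,\bar a,b & a,\bar a,b & (a^2b\bar a^2b)^n & 6n,6n,6n\\ \hline
\end{array}
\]

\begin{thebibliography}{99}

\bibitem{Bruhn} H.~Bruhn, The cycle space of a 3-connected locally
finite graph is generated by its finite and infinite peripheral
circuits, \emph{J. Combin. Theory Ser. B} 92 (2004), 235--256.

\bibitem{Chaboud} T.~Chaboud, About planar Cayley graphs, in
\emph{Fundamentals of Computation Theory}, Lecture Notes in Comput. Sci.
965, Springer, 1995.

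\bibitem{Dress} A.~W.~M.~Dress, Presentations of discrete groups, acting
on simply connected manifolds, in terms of parametrized systems of
Coxeter matrices---a systematic approach, \emph{Adv. Math.} 63 (1987),
196--212.

\bibitem{Geo} A.~Georgakopoulos, Characterising planar Cayley graphs and
Cayley complexes in terms of group presentations, \emph{European J.
Combin.} 36 (2014), 282--293; arXiv:1011.4255.

\bibitem{Covers} A.~Georgakopoulos, On covers of graphs by Cayley
graphs, arXiv:1504.00173.

\bibitem{GH1} A.~Georgakopoulos and M.~Hamann, The planar Cayley graphs
are effectively enumerable I: consistently planar graphs,
\emph{Combinatorica} 39 (2019), 993--1019.

\bibitem{GH2} A.~Georgakopoulos and M.~Hamann, The planar Cayley graphs
are effectively enumerable II, \emph{European J. Combin.} 110 (2023),
103668.

\bibitem{Hamidoune} Y.~O.~Hamidoune, Some additive applications of the
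isoperimetric approach, \emph{Ann. Inst. Fourier} 58 (2008), 2007--2036.

\bibitem{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of
Differential Geometry}, Vol.~I, Interscience, 1963.

\bibitem{Mader} W.~Mader, \"Uber den Zusammenhang symmetrischer Graphen,
\emph{Arch. Math.} 21 (1970), 331--336.

\bibitem{Maschke} H.~Maschke, The representation of finite groups,
especially of the rotation groups of the regular bodies of three- and
four-dimensional space, by Cayley's color diagrams, \emph{Amer. J.
Math.} 18 (1896), 156--194.

\bibitem{Maskit} B.~Maskit, On Poincar\'e's theorem for fundamental
polygons, \emph{Adv. Math.} 7 (1971), 219--230.

\bibitem{Renault} D.~Renault, Enumerating planar locally finite Cayley
graphs, arXiv:cs/0309017 (2003).

\bibitem{Thomassen} C.~Thomassen, Planarity and duality of finite and
infinite graphs, \emph{J. Combin. Theory Ser. B} 29 (1980), 244--271.

\bibitem{Tutte} W.~T.~Tutte, How to draw a graph, \emph{Proc. London
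Math. Soc.} (3) 13 (1963), 743--767.

\bibitem{Watkins} M.~E.~Watkins, Connectivity of transitive graphs,
\emph{J. Combin. Theory} 8 (1970), 23--29.

\end{thebibliography}

\end{document}
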